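\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mhm}{\mathrm{MHM}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\LVM}{\mathbf{Q}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
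\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hodge multiplicities and real groups]{Hodge multiplicities for real groups by induction on stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the group of fixed points of an involution of a connected complex reductive group $G$. Davis and Vilonen determined the Hodge types of the composition factors of the standard $K$-equivariant twisted mixed Hodge modules on the flag variety of $G$, for every real twist. Their proof runs the Lusztig-Vogan algorithm with Hodge structures as coefficients. We give a shorter proof by a direct induction on stalks. It needs neither the multiplication table of the Hecke module nor the uniqueness theorems for its duality operator and its Kazhdan-Lusztig basis.
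\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the first main theorem of Davis and Vilonen \cite{DV1}, the formula for the Hodge multiplicities of standard modules on the flag variety. The formula belongs to the program of Schmid and Vilonen \cite{SV} for studying unitary representations through Hodge theory. Together with the two other main theorems of \cite{DV1}, on Jantzen forms and on minimal $K$-types, it yields the signature formula of \cite{ALTV}. Those two theorems are independent of it and are not treated here.

We first recall the statement. Let $\theta$ be an involution of a connected complex reductive group $G$, and set $K = G^\theta$. Let $\cB$ be the flag variety and $H$ the abstract Cartan, and fix $\lambda \in \bX^*(H) \otimes \bR$. Each $K$-orbit $j \colon Q \to \cB$ determines an involution $\theta_Q$ of $H$. An irreducible equivariant $\lambda$-twisted local system $\gamma = \cO_Q(\lambda, \Lambda)$ on $Q$ has rank one. It is specified by the character $\Lambda$ of $H^{\theta_Q}$ on its fiber, whose differential is the restriction of $\lambda$. We give $\gamma$ the Hodge type $(0,0)$, so that $j_!\gamma$, $j_*\gamma$ and $j_{!*}\gamma$ are twisted complex mixed Hodge modules.

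Write $\bC^{p,q}$ for the one-dimensional Hodge structure of type $(p,q)$. The Hodge and mixed multiplicity polynomials are
\[
\LVM^h_{\gamma', \gamma}(t_1, t_2) = \sum_{p, q}\, [\, j_!\gamma : \bC^{p,q} \otimes j_{!*}\gamma' \,]\, t_1^p t_2^q, \qquad
\LVM^m_{\gamma', \gamma}(u) = \LVM^h_{\gamma', \gamma}(u^{\frac12}, u^{\frac12}).
\]
A root $\beta$ is \emph{real} if $\theta_Q\beta = -\beta$. With $\rho_\bR$ the half sum of the positive real roots, the \emph{Hodge shift} of $\gamma$ is
\begin{equation} \label{eq:hodge shift}
\ell_H(\gamma) = \frac12 \sum_{\substack{\beta > 0 \text{ real} \\ \langle \lambda, \check\beta\rangle \notin \bZ}} (-1)^{\lfloor \langle \lambda + \rho_\bR, \check\beta\rangle \rfloor} \Lambda(\check\beta(-1)).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{DV1}}] \label{thm:intro}
For every real $\lambda$ and all $\gamma$ and $\gamma'$,
\[
\LVM^h_{\gamma', \gamma}(t_1, t_2) = (t_1t_2^{-1})^{\frac12(\ell_H(\gamma') - \ell_H(\gamma))}\, \LVM^m_{\gamma', \gamma}(t_1t_2).
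\]
\end{thm}

Call $p - q - \ell_H(\gamma')$ the \emph{degree} of $\bC^{p,q} \otimes \gamma'$. Comparing monomials, the theorem says that $\bC^{p,q} \otimes j_{!*}\gamma'$ can occur in $j_!\gamma$ only if $\bC^{p,q} \otimes \gamma'$ has the same degree as $\gamma$. We prove it in this form as Theorem \ref{thm:main}, along with the same constraint on each cohomology sheaf of $j_*\gamma$ and of $j_{!*}\gamma$.

The only earlier proof we know of is the one in \cite[\S 5]{DV1}. It computes the Hecke operators in the standard basis, in seven cases, five of which are taken over from \cite{LV}. It then shows that these formulas determine the duality operator, using \cite[Lemma 6.8]{Vogan} for the integral roots. The theorem follows from the Kazhdan-Lusztig characterization of the irreducible basis.

Our proof rests instead on two observations. The first is that one can see that a simple intertwining functor preserves degrees without computing its matrix. A single change of variables, valid for all types of roots, determines the resulting local systems up to a multiple of the root, and in all but one case this is enough (Proposition \ref{prop:degree}). The second is that the intertwining functor carries local systems on a small orbit exactly and faithfully to the next larger orbit. The degrees of stalks on the small orbit can therefore be read off on the larger one (Lemma \ref{lem:detection}), whether or not the root is integral. This gives the degrees of the stalks of $j_*\gamma$ by induction, and the theorem follows by comparing weights.

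Several ingredients come from earlier work. We follow Mars and Springer \cite{MS} in using Kummer local systems on the Borel orbits in $G/K$; for recent work on monodromic Hecke modules over finite fields, see \cite{Dagan}. The intertwining functors are those of Beilinson and Bernstein \cite{BB}. The order in which our induction visits the orbits is that of \cite[Lemma 6.8]{Vogan} and \cite[\S 5.4]{DV1}. Lemmas \ref{lem:euler} and \ref{lem:roots} are versions of calculations in \cite[\S\S 5.3, 5.5]{DV1}. We prove both, the second by a condensed form of the root string argument given there. In the untwisted case, Virk \cite{Virk} proved that the relevant Hodge structures are Tate, using convolution and clean local systems.

Throughout, we work in the same theory of complex mixed Hodge modules as \cite{DV1}; see \cite{Saito, SS} and \cite[Appendix A]{DV1}. We use the six operations with their usual compatibilities, smooth descent, and the following standard facts.
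\begin{enumerate}
\item[(H1)] Hermitian duality exchanges the $!$ and $*$ functors. For $\gamma$ unitary of type $(0,0)$, it sends $\bC^{p,q} \otimes \gamma$ to a Tate twist of $\bC^{-q,-p} \otimes \gamma$.
\item[(H2)] If $j$ is an affine embedding and $\gamma$ is pure of weight $w$, then the kernel of $j_!\gamma \to j_*\gamma$ has weights $< w$ and the cokernel has weights $> w$.
\item[(H3)] For a unitary local system on a punctured compact curve, the $(1,0)$ part of the first intersection cohomology is the space of square integrable holomorphic $1$-forms with values in the local system (\cite{Zucker}; see also \cite[\S 2]{DM}).
\end{enumerate}
We omit cohomological shifts that depend only on dimensions of varieties. A complex is \emph{built from} a set of objects if it lies in the triangulated subcategory they generate. A complex of mixed Hodge structures is \emph{Tate} if it is built from the $\bC^{p,p}$.

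The paper is organized as follows. In \S\ref{sec:statement}, we move the problem to $G/K$ and restate the theorem there. The proof occupies \S\ref{sec:proof}.

\section{The main theorem} \label{sec:statement}

In this section, we restate Theorem \ref{thm:intro} on the symmetric variety $Y = G/K$, where neither twisting nor equivariance needs to be recorded. We recall the geometry of Borel orbits in \S\ref{subsec:orbits}, describe their local systems in \S\ref{subsec:local systems}, and give the statement in \S\ref{subsec:statement}.

\subsection{Borel orbits on the symmetric variety} \label{subsec:orbits}

Fix a Borel subgroup $B = TN$, identify $T$ with $H$, and put $\bX = \bX^*(T)$. As in \cite{DV1}, the roots of $B$ are the negative ones, and the line bundle $\cL_\chi = G \times^B \bC_\chi$ has twist $\chi$. For a simple root $\alpha$, let $P_\alpha \supset B$ be the corresponding minimal parabolic.

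The stabilizer of $y = gK$ is the fixed point group of $\theta_y = \mathrm{Ad}(g)\,\theta\,\mathrm{Ad}(g)^{-1}$. We call $y$ \emph{adapted} if $\theta_y T = T$. The $K$-orbit $Q$ of $gB$ corresponds to the $B$-orbit $O$ of $g^{-1}K$. We need the following classical facts; see \cite{RS} and \cite[Lemma 5.1]{Vogan}.

\begin{prop} \label{prop:orbits}
There are finitely many $B$-orbits in $Y$. Each orbit $O$ contains an adapted point $y$. The involution $\theta_O = \theta_y|_T$ equals $\theta_Q$, and the stabilizer of $y$ in $B$ is $T^{\theta_O} \ltimes N_y$.

Let $\alpha$ be a simple root with reflection $s$, let $\Omega$ be a $P_\alpha$-orbit, and let $O_1$ be the open $B$-orbit in $\Omega$. Any other $B$-orbit $O_0 \subset \Omega$ is closed in $\Omega$. For $y \in \Omega$, the set of $Bh \in B \backslash P_\alpha \cong \bP^1$ with $hy \notin O_1$ has $0$, $1$ or $2$ elements, and accordingly
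\begin{enumerate}
\item[(a)] $\theta_{O_1}\alpha = \alpha$,
\item[(b)] $\theta_{O_1}\alpha$ is negative and different from $-\alpha$, and $\theta_{O_0} = s\theta_{O_1}s$, or
\item[(c)] $\theta_{O_1}\alpha = -\alpha$ and $\theta_{O_0} = s\theta_{O_1}$.
\end{enumerate}
\end{prop}

Note that $\theta_{O_0}\alpha$ is always positive. So if $\theta_O\alpha$ is negative, then $O$ is open in $P_\alpha O$.

\subsection{Local systems and Hodge shifts} \label{subsec:local systems}

For a torus $A$ and $\xi = \sum c_i\chi_i \in \bX^*(A) \otimes \bR$, let
\[
\cK_\xi = \cO_A \cdot \prod \chi_i^{c_i}
\]
be the Kummer local system, with Hodge type $(0,0)$. These are all the unitary local systems of rank one on $A$, and $\cK_\xi \cong \cK_{\xi'}$ if and only if $\xi - \xi' \in \bX^*(A)$. The pullback of $\cK_\xi$ under multiplication is $\cK_\xi \boxtimes \cK_\xi$. We also write $\cK_\xi$ for its pullback along an evident map to $A$.

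For an orbit $O$, the torus $A_O = T/T^{\theta_O}$ has character group $(1 - \theta_O)\bX$. This is a lattice in the $(-1)$-eigenspace $\fa_O^*$ of $\theta_O$ on $\bX \otimes \bR$. An adapted point defines a $B$-equivariant map $\pi_O \colon O \to A_O$ whose fibers are affine spaces. We set
\[
\gamma_O(\xi) = \pi_O^*\cK_\xi \qquad \text{for } \xi \in \fa_O^*.
\]
Call a mixed Hodge module on $O$ \emph{smooth} if its underlying perverse sheaf is a local system. Since $\pi_1(O) = \pi_1(A_O)$ is abelian, the composition factors of a smooth module are polarizable variations of rank one. They are therefore of the form $\bC^{p,q} \otimes \gamma_O(\xi)$.

The orbit $O$ is affine, so the extensions of $\gamma = \gamma_O(\xi)$ along $j = j_O \colon O \to Y$ are mixed Hodge modules. By smooth base change, the action map $\mathrm{act} \colon B \times Y \to Y$ satisfies
\begin{equation} \label{eq:equivariance}
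\mathrm{act}^* j_*\gamma \cong \cK_\xi \boxtimes j_*\gamma.
\end{equation}
Hence $j_*\gamma$ is \emph{constructible}, by which we mean that its $*$-restriction to each orbit has smooth cohomology. So are $j_!\gamma$ and all subquotients of these two modules.

Let $\sigma(x)$ be the sign of $\sin \pi x$. Thus $\sigma(x) = (-1)^{\lfloor x \rfloor}$ for $x \notin \bZ$, $\sigma$ vanishes on $\bZ$, and $\sigma(x + 1) = \sigma(-x) = -\sigma(x)$. For a root subsystem $R$ with positive roots $R^+$ and half sum $\rho_R$, put
\[
\ell_R(\xi) = \frac12 \sum_{\beta \in R^+} \sigma(\langle \xi + \rho_R, \check\beta \rangle).
\]
We define $\ell_H(\gamma_O(\xi)) = \ell_{R_O}(\xi)$, where $R_O$ is the system of real roots of $O$, that is, the roots lying in $\fa_O^*$. This depends only on $\gamma_O(\xi)$, because real coroots take even values on $(1 - \theta_O)\bX$.

\begin{lem} \label{lem:transfer}
There is an exact functor from $K$-equivariant $\lambda$-twisted mixed Hodge modules on $\cB$ to $\mhm(Y)$, compatible with $\bC^{p,q} \otimes -$ and with extensions from orbits, under which $\cO_Q(\lambda, \Lambda)$ corresponds to $\gamma_O(\lambda - \chi)$ for any $\chi \in \bX$ extending $\Lambda$. These two local systems have the same Hodge shift.
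\end{lem}

\begin{proof}
A twisted Hodge module on $\cB$ is by definition a Hodge module on $G/N$. Pull it back to $G$ and descend along the $K$-torsor $g \mapsto g^{-1}K$. This functor is exact and has the stated compatibilities.

Since $d\Lambda$ is the restriction of $\lambda$, we have $\xi = \lambda - \chi \in \fa_O^*$. Write $\xi = \sum c_i\chi_i$ with $\chi_i \in \bX^*(A_O)$. The function $\chi_i \circ \pi_O$ corresponds to a nowhere vanishing $K$-invariant section $f_i$ of $\cL_{\chi_i}|_Q$. The local system $\cL_\chi|_Q \cdot \prod f_i^{c_i}$ has twist $\lambda$ and fiber character $\Lambda$, so it is $\cO_Q(\lambda, \Lambda)$. As $\cL_\chi$ becomes equivariantly trivial on $G$, this local system is sent to $\gamma_O(\xi)$. Finally, for a real root $\beta$,
\[
\sigma(\langle \xi + \rho_{R_O}, \check\beta\rangle) = \sigma(\langle \lambda + \rho_{R_O}, \check\beta\rangle)\,\Lambda(\check\beta(-1)),
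\]
and summing gives \eqref{eq:hodge shift}.
\end{proof}

\subsection{The main theorem} \label{subsec:statement}

From now on, $\gamma$ and $\gamma'$ denote local systems of the form $\gamma_O(\xi)$.

\begin{defn}
The \emph{degree} of $\bC^{p,q} \otimes \gamma$ is $p - q - \ell_H(\gamma)$. A complex $\cM \in \mathrm{D}^b\mhm(Y)$ \emph{has degree $d$ along $O$} if the cohomology modules of $j_O^*\cM$ are smooth and all their composition factors have degree $d$. It \emph{has degree $d$} if this holds along every orbit.
\end{defn}

These conditions are stable under shifts, Tate twists, cones and direct summands. By the open-closed triangles, a complex of degree $d$ is built from objects $\bC^{p,q} \otimes j_!\gamma$ of degree $d$, where $\gamma$ lives on an orbit to which the complex has non-zero restriction.

\begin{thm} \label{thm:main}
For every $\gamma$, the following hold.
\begin{enumerate}
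\item \label{itm:costandard} The module $j_*\gamma$ has degree $-\ell_H(\gamma)$.
\item \label{itm:factors} Every composition factor $\bC^{p,q} \otimes j_{!*}\gamma'$ of $j_!\gamma$ satisfies
\[ p - q = \ell_H(\gamma') - \ell_H(\gamma). \]
\item \label{itm:irreducible} The module $j_{!*}\gamma$ has degree $-\ell_H(\gamma)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:intro} follows from part \eqref{itm:factors}, Lemma \ref{lem:transfer} and the identity
\[ t_1^pt_2^q = (t_1t_2^{-1})^{\frac12(p - q)}(t_1t_2)^{\frac12(p + q)}. \]

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

In this section, we prove Theorem \ref{thm:main}. We show in \S\ref{subsec:intertwining} that intertwining functors preserve degrees, and in \S\ref{subsec:stalks} how they give access to the stalks of $j_*\gamma$. The induction is carried out in \S\ref{subsec:induction}.

\subsection{Intertwining functors} \label{subsec:intertwining}

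Fix a simple root $\alpha$, with reflection $s$ and root homomorphism $\phi \colon SL_2 \to G$. Put
\[
x(z) = \phi\mat{1}{0}{z}{1} \in N, \qquad g(z) = \phi\mat{0}{1}{-1}{0}x(z) = \phi\mat{z}{1}{-1}{0}.
\]
The cosets $Bg(z)$ form the complement of the identity coset in $B \backslash P_\alpha$. Define $a, \pr \colon \bA^1 \times Y \to Y$ by $a(z, y) = g(z)y$ and $\pr(z, y) = y$. The intertwining functors are
\[
\bI_! = \pr_!\,a^* \quad \text{and} \quad \bI_* = \pr_*\,a^*.
\]

\begin{prop} \label{prop:degree}
If $\cM$ has degree $d$, then so does $\bI_!\cM$.
\end{prop}

\begin{proof}
We may take $\cM = j_!\gamma$ with $\gamma = \gamma_O(\xi)$. Let $O'$ be an orbit with adapted point $y$, and set
\[
Z = \{z \in \bA^1 \mid g(z)y \in O\}, \qquad D = T^{\theta_{O'}} \cap \ker\alpha.
\]
If $Z$ is empty, then $\bI_!j_!\gamma$ vanishes on $O'$. So assume that $Z$ is not empty; in particular $O' \subset P_\alpha O$. The group $D$ is fixed pointwise by $s$ and centralizes the image of $\phi$. It therefore fixes every $g(z)y$, and so lies in $T^{\theta_O}$. Thus $s$ induces a homomorphism $T/D \to A_O$.

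Write $b \in B$ as $b = v\,t\,x(c)$, with $t \in T$ and $v$ in the unipotent radical of $P_\alpha$. Then
\begin{equation} \label{eq:substitution}
g(z)\,b \in N\, s(t)\, g(z'), \qquad \text{where } z' = \alpha(t)z + c.
\end{equation}
The substitution $z \mapsto z'$ identifies $\{(z, b) \in \bA^1 \times B/D \mid g(z)by \in O\}$ with $Z \times B/D$, and $\pi_O(g(z)by) = s(t)\,\pi_O(g(z')y)$. Base change along the smooth surjection $e \colon B/D \to O'$, $b \mapsto by$, therefore gives
\begin{equation} \label{eq:product}
e^* j_{O'}^*\, \bI_! j_!\gamma \cong \mathrm{R}\Gamma_c(Z, \gamma|_Z) \otimes \cK_{s\xi}.
\end{equation}
In particular, the cohomology of $j_{O'}^*\bI_!j_!\gamma$ is smooth. Let $\bC^{p,q} \otimes \gamma'$, with $\gamma' = \gamma_{O'}(\xi')$, be one of its composition factors. By \eqref{eq:product}, the type $(p,q)$ occurs in $V = \oH^*_c(Z, \gamma|_Z)$, and $\xi' - s\xi$ lies in $\bX^*(T/D) = (1 - \theta_{O'})\bX + \bZ\alpha$. Without changing $\gamma'$, we may thus assume that
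\begin{equation} \label{eq:parameter}
\xi' = s\xi + k\alpha, \qquad k \in \bZ.
\end{equation}

We must show that $p - q = \ell_H(\gamma') - \ell_H(\gamma)$. Unless $\alpha$ is real for both $O$ and $O'$, Proposition \ref{prop:orbits} shows that $Z$ is finite or isomorphic to $\bA^1$ or $\bG_m$. A rank one local system on such a variety is constant or has no cohomology, so $p = q$ in the first two cases below.

\smallskip
\emph{Case 1: $\alpha$ is real for neither orbit.} Then $\bR\alpha \cap \fa_{O'}^* = 0$, and $\theta_{O'}$ is $\theta_O$ or $s\theta_Os$. If $\theta_{O'} = \theta_O$, then \eqref{eq:parameter} forces $\xi' = \xi$. If $\theta_{O'} = s\theta_Os$, it forces $\xi' = s\xi$, and $s$ maps $R_O^+$ onto $R_{O'}^+$. Either way $\ell_H(\gamma') = \ell_H(\gamma)$.

\smallskip
\emph{Case 2: $\alpha$ is real for exactly one orbit.} The two orbits are $O_1$ and $O_0$ of Proposition \ref{prop:orbits}(c), in some order, and $\fa_{O_0}^*$ is the kernel of $\check\alpha$ in $\fa_{O_1}^*$. The parameter on $O_0$ is thus fixed by $s$, so $\xi' - \xi \in \bZ\alpha$ by \eqref{eq:parameter}. Hence $\ell_H(\gamma') = \ell_H(\gamma)$ by Lemma \ref{lem:roots}\eqref{itm:cayley} below.

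\smallskip
\emph{Case 3: $\alpha$ is real for both orbits.} Then $O = O'$. The involution $\theta_y$ exchanges the root spaces of $\pm\alpha$, so after translating $y$ by an element of $T$ we may assume that $\phi(SO_2)$ fixes $y$. We use this $y$ to define $\pi_O$. For $r^2 = 1 + z^2 \neq 0$, we have
\[
\mat{z}{1}{-1}{0} = \mat{r}{0}{-z/r}{1/r}\mat{z/r}{1/r}{-1/r}{z/r}.
\]
Since $Z$ omits two points of $\bA^1$, it follows that $Z = \bA^1 - \{\pm i\}$. It also follows that $\pi_O(g(z)y)$ is the image of $\check\alpha(r)$. So by \eqref{eq:substitution}, for $\chi \in \bX^*(A_O)$ and $t \in A_O$,
\begin{equation} \label{eq:iwasawa}
\chi(\pi_O(g(z)ty)) = (s\chi)(t)\,(1 + \tau z^2)^{\langle \chi, \check\alpha\rangle/2},
\end{equation}
where $\tau$ is the value at $t$ of the character $2\alpha$ of $A_O$. In particular, $\gamma|_Z = \cO_Z \cdot (1 + z^2)^\mu$ with $2\mu = \langle \xi, \check\alpha\rangle$. Lemma \ref{lem:euler} below gives $p - q = \sigma(2\mu)$. If $k$ is odd, this equals $\ell_H(\gamma') - \ell_H(\gamma)$ by Lemma \ref{lem:roots}\eqref{itm:reflection}.

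To find the parity of $k$, let $V^\pm$ be the eigenspaces of $z \mapsto -z$ on $V$. The family $(1 + \tau z^2)^\mu$ becomes constant in the variable $\sqrt{\tau}z$, and changing the square root changes the sign of this variable. So by \eqref{eq:iwasawa}, the total cohomology of $\bI_!j_!\gamma$ along $Ty \cong A_O$ is the local system
\[
(V^+ \otimes \cK_{s\xi}) \oplus (V^- \otimes \cK_{s\xi + \alpha}).
\]
The substitution $w = 1 + z^2$ gives $V^+ = \oH_c^*(\bG_m, \cO \cdot w^\mu)$, which vanishes unless $\mu \in \bZ$. We may therefore take $k$ odd, or else $k = 0$ and $\mu \in \bZ$. In the latter case $\xi' = \xi - 2\mu\alpha$, so $\gamma' \cong \gamma$, and $p - q = \sigma(2\mu) = 0$ as required.
\end{proof}

\begin{lem} \label{lem:euler}
Let $Z = \bA^1 - \{\pm i\}$ and $\mu \in \bR$. Every Hodge type $(p,q)$ occurring in $V = \oH_c^*(Z, \cO_Z \cdot (1 + z^2)^\mu)$ satisfies $p - q = \sigma(2\mu)$.
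\end{lem}

\begin{proof}
If $2\mu \in \bZ$, then $V$ is a summand of the compactly supported cohomology of the rational curve $\{r^2 = 1 + z^2 \neq 0\}$, so it is Tate. Otherwise the monodromy is non-trivial at all three punctures. Then $V$ is the first intersection cohomology, and its dimension is $1$ because $Z$ has Euler characteristic $-1$. Complex conjugation negates $\mu$ and exchanges $p$ with $q$, so we may assume that $\sigma(2\mu) = 1$. After adding an integer to $\mu$, this means $-1 < \mu < -\frac12$. The form $(1 + z^2)^\mu dz$ is then square integrable at $\pm i$ and at $\infty$, so $V$ has type $(1,0)$ by (H3).
\end{proof}

\begin{lem} \label{lem:roots}
Let $R$ be a root subsystem containing the simple root $\alpha$, and let $R_0$ be the set of roots in $R$ orthogonal to $\alpha$.
\begin{enumerate}
\item \label{itm:reflection} For $k$ odd, $\ell_R(s\xi + k\alpha) = \ell_R(\xi) + \sigma(\langle \xi, \check\alpha\rangle)$.
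\item \label{itm:cayley} If $\langle \xi, \check\alpha\rangle = 0$, then $\ell_R(\xi + k\alpha) = \ell_{R_0}(\xi)$ for all $k \in \bZ$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\ell_R$ is invariant under translation by $2\alpha$, so in \eqref{itm:reflection} we may take $k = -1$. Then $s\xi - \alpha + \rho_R = s(\xi + \rho_R)$. The reflection permutes the terms with $\beta \neq \alpha$, and negates the remaining term $-\frac12\sigma(\langle \xi, \check\alpha\rangle)$. This proves \eqref{itm:reflection}.

In \eqref{itm:cayley} we may now take $k = 0$. The term $\beta = \alpha$ vanishes. The other positive coroots fall into $\check\alpha$-strings, along which the terms alternate in sign. Strings with an even number of elements contribute nothing. The rest have the form $\check\beta - m\check\alpha, \ldots, \check\beta + m\check\alpha$, one for each $\beta \in R_0^+$, and such a string contributes $\frac12(-1)^m\sigma(\langle \xi + \rho_R, \check\beta\rangle)$. So it suffices to show that
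\[
\langle \rho_R - \rho_{R_0}, \check\beta\rangle \equiv m \pmod 2.
\]
The reflection $s$ pairs off the roots in $R^+ - (R_0 \cup \{\alpha\})$ and fixes $\check\beta$. Hence the left hand side is congruent to $|S|/4$, where $S$ is the set of $\delta \in R - R_0$ with $\langle \delta, \check\beta\rangle$ odd. Let $\Pi$ be the plane spanned by $\alpha$ and $\beta$. An element of $S - \Pi$ has non-zero components in each of $\bR\alpha$, $\bR\beta$ and $\Pi^\perp$, so its orbit under $\langle -1, s, s_\beta\rangle$ has eight elements. We may therefore replace $S$ by $S \cap \Pi$. According to the type of $R \cap \Pi$, the pair $(|S \cap \Pi|, m)$ is $(0,0)$ for $A_1 \times A_1$ and for $B_2$ with $\alpha, \beta$ short, $(4,1)$ for $B_2$ with $\alpha, \beta$ long, and $(8,0)$ for $G_2$. The congruence holds in each case.
\end{proof}

\subsection{Stalks of costandard modules} \label{subsec:stalks}

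In this subsection, we keep $\alpha$ fixed and collect the three facts used in the induction. The first is the dual of Proposition \ref{prop:degree}.

\begin{cor} \label{cor:dual}
For $\gamma$ on $O$, the complex $\bI_*j_*\gamma$ is built from objects $\bC^{p,q} \otimes j_*\gamma'$, where $\gamma'$ lives on an orbit in $P_\alpha O$ and $\bC^{p,q} \otimes \gamma'$ has the same degree as $\gamma$.

If $O$ is the open orbit $O_1$ in Proposition \ref{prop:orbits}(b), then $j_*\gamma \cong \bI_*j_*\gamma_0$ up to a Tate twist, for some $\gamma_0$ on $O_0$ of the same degree as $\gamma$.
\end{cor}

\begin{proof}
As $a$ is smooth, Hermitian duality exchanges $\bI_!$ and $\bI_*$ up to a Tate twist. By (H1), it preserves the degree of $\bC^{p,q} \otimes \gamma'$. So it suffices to prove both statements with $!$ in place of $*$. The first is then Proposition \ref{prop:degree}. For the second, write $\gamma = \gamma_{O_1}(\xi)$ and apply \eqref{eq:product} to $\gamma_0 = \gamma_{O_0}(s\xi)$. The set $Z$ is a point along $O_1$ and is empty along every other orbit. So $\bI_!j_!\gamma_0$ is the $!$-extension of a rank one local system of type $(0,0)$ on $O_1$. By Case 1 above, this local system is $\gamma$ and has the same degree as $\gamma_0$.
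\end{proof}

The second is a form of the usual relation between a generator of the Hecke algebra and its inverse.

\begin{lem} \label{lem:cone}
There is an exact triangle $\bI_!j_*\gamma \to \bI_*j_*\gamma \to C \otimes j_*\gamma \xrightarrow{+1}$ with $C$ Tate.
\end{lem}

\begin{proof}
Write $\gamma = \gamma_O(\xi)$, and let $\iota \colon \bA^1 \times Y \to \bP^1 \times Y$ be the inclusion. Pushing $\iota_! \to \iota_*$ forward to $Y$, we see that the cone of $\bI_!j_*\gamma \to \bI_*j_*\gamma$ is the restriction of $\iota_*a^*j_*\gamma$ to $\{\infty\} \times Y$. With $w = z^{-1}$, we have
\[
g(z) = \phi\mat{z}{0}{-1}{z^{-1}} x_+(w), \qquad \text{where } x_+(w) = \phi\mat{1}{w}{0}{1}.
\]
By \eqref{eq:equivariance}, the automorphism $(w, y) \mapsto (w, x_+(w)y)$ of $(\bP^1 - \{0\}) \times Y$ therefore carries $a^*j_*\gamma$ to $(\cO \cdot w^{-\langle \xi, \check\alpha\rangle}) \boxtimes j_*\gamma$ over $w \neq 0$. So the cone is $C \otimes j_*\gamma$, where $C$ is the stalk at $w = 0$ of the $*$-extension of $\cO \cdot w^{-\langle \xi, \check\alpha\rangle}$. This stalk is either zero or the cohomology of $\bG_m$.
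\end{proof}

The third lets us pass from an orbit to a smaller one.

\begin{lem} \label{lem:detection}
Let $\Omega$ be a $P_\alpha$-orbit with open $B$-orbit $O_1$, and let $\cM$ be constructible. If $\cM$ and $\bI_!\cM$ have degree $d$ along $O_1$, then $\cM$ has degree $d$ along every $B$-orbit in $\Omega$.
\end{lem}

\begin{proof}
By base change, $\bI_!$ commutes with restriction to $\Omega$. On $\Omega$ we have a triangle
\[
j_{O_1!}\,j_{O_1}^*\cM \to \cM|_\Omega \to \bigoplus_{O_0 \neq O_1} j_{O_0!}\,j_{O_0}^*\cM \xrightarrow{+1}.
\]
Apply $j_{O_1}^*\bI_!$. The first term then has degree $d$ by Proposition \ref{prop:degree}, and the second by hypothesis. Hence each summand $E(j_{O_0}^*\cM)$ of the third has degree $d$, where $E = j_{O_1}^*\,\bI_!\,j_{O_0!}$.

For the functor $E$, the set $Z$ in \eqref{eq:product} is finite and non-empty. So, up to a fixed shift, $E$ sends every simple smooth module on $O_0$ to a non-zero smooth module on $O_1$, which has the same degree by Proposition \ref{prop:degree}. It follows that $E$ is exact on smooth modules, and that $\mathcal{H}^iE(j_{O_0}^*\cM) = E(\mathcal{H}^ij_{O_0}^*\cM)$. A composition factor of $\mathcal{H}^ij_{O_0}^*\cM$ of degree $d'$ therefore produces one of $\mathcal{H}^iE(j_{O_0}^*\cM)$ of degree $d'$, and so $d' = d$.
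\end{proof}

\begin{rmk}
It matters here that we work with cohomology sheaves. In the Grothendieck group, the contributions of two closed orbits in $\Omega$ can cancel along $O_1$.
\end{rmk}

\subsection{The induction} \label{subsec:induction}

We now finish the proof. The following well-known lemma supplies the simple root to which Lemma \ref{lem:detection} will be applied.

\begin{lem} \label{lem:choice}
Suppose that every simple root $\alpha$ with $\theta_O\alpha$ negative is real for $O$, and let $O' \subset \bar{O} - O$. Then there is a simple root $\alpha$, real for $O$, such that $O'$ is not open in $P_\alpha O'$.
\end{lem}

\begin{proof}
Let $I$ be the set of real simple roots, $P_I \supset B$ the corresponding parabolic, and $y \in O$ an adapted point. The involution $\theta_O$ preserves the span of $I$ and sends the other simple roots to positive roots. So it permutes the positive roots outside this span, and $P_I$ is $\theta_y$-stable. Hence $P_I \cap G^{\theta_y}$ is parabolic in $G^{\theta_y}$, so the orbit $P_Iy$ is closed and contains $O'$. If $O'$ were open in $P_\alpha O'$ for all $\alpha \in I$, its closure would be stable under $P_I$. It would then contain $P_IO' = P_Iy \supset O$, which is impossible since $\dim O' < \dim O$.
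\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ live on $O$, and put $d = -\ell_H(\gamma)$. We prove \eqref{itm:costandard} by induction on $\dim O$.

Suppose first that $\theta_O\alpha$ is negative for some simple root $\alpha$ that is not real. By Corollary \ref{cor:dual}, $j_*\gamma$ is a Tate twist of $\bI_*j_*\gamma_0$, with $\gamma_0$ of degree $d$ on a smaller orbit. Now $j_*\gamma_0$ has degree $d$ by induction, so $\bI_!j_*\gamma_0$ has degree $d$ by Proposition \ref{prop:degree}. Hence $\bI_*j_*\gamma_0$ has degree $d$ by Lemma \ref{lem:cone}.

Suppose next that there is no such root. We show that $j_*\gamma$ has degree $-\ell_H(\gamma)$ along $O'$ by descending induction on $\dim O'$, for all $\gamma$ on $O$ at once. This is clear unless $O' \subset \bar{O} - O$. In that case, choose $\alpha$ as in Lemma \ref{lem:choice}, and let $O_1$ be the open orbit in $P_\alpha O'$. Then $\dim O_1 > \dim O'$, and every orbit in $P_\alpha O$ other than $O$ has smaller dimension than $O$. By the two induction hypotheses, $j_*\gamma'$ has degree $-\ell_H(\gamma')$ along $O_1$ for every $\gamma'$ on an orbit in $P_\alpha O$. So $j_*\gamma$ has degree $d$ along $O_1$. The same holds for $\bI_*j_*\gamma$ by Corollary \ref{cor:dual}, and then for $\bI_!j_*\gamma$ by Lemma \ref{lem:cone}. Lemma \ref{lem:detection} now shows that $j_*\gamma$ has degree $d$ along $O'$. This proves \eqref{itm:costandard}.

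We prove \eqref{itm:factors} and \eqref{itm:irreducible} together, again by induction on $\dim O$. For constructible $\cM$, put
\[
\mathrm{ch}(\cM) = \sum_{O',\, i} (-1)^i\, [\mathcal{H}^i j_{O'}^*\cM].
\]
This lies in the free abelian group on the classes $[\bC^{p,q} \otimes \gamma']$, which is graded by degree. The elements $\mathrm{ch}(\bC^{p,q} \otimes j_{!*}\gamma')$ are linearly independent, by triangularity. Let $\cM_-$ and $\cM_+$ be the kernel and cokernel of $j_!\gamma \to j_*\gamma$. By \eqref{itm:costandard}, the element
\[
\mathrm{ch}(\cM_+) - \mathrm{ch}(\cM_-) = \mathrm{ch}(j_*\gamma) - \mathrm{ch}(j_!\gamma)
\]
is homogeneous of degree $d$. Each composition factor $\bC^{p,q} \otimes j_{!*}\gamma'$ of $\cM_\pm$ is supported on $\bar{O} - O$, so by induction it has degree $p - q - \ell_H(\gamma')$. By (H2), the modules $\cM_+$ and $\cM_-$ have no composition factor in common, so nothing cancels on the left hand side. All these factors therefore have degree $d$. The exact sequence
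\[
0 \to \cM_- \to j_!\gamma \to j_{!*}\gamma \to 0
\]
now gives both \eqref{itm:factors} and \eqref{itm:irreducible}.
\end{proof}

\end{document}
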